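\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\allowdisplaybreaks
\def\R{\mathbb R}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\cC{\mathcal C}
\def\cH{\mathcal H}
\def\cV{\mathcal V}
\def\eps{\varepsilon}
\def\div{\operatorname{div}}

\begin{document}
\title[Anomalous dissipation in the Hall-MHD system]{Anomalous dissipation and fast flux annihilation in the Hall-magnetohydrodynamics system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 3D incompressible Hall-MHD system, without forcing, when the resistivity $\nu$ tends to zero.

For \emph{every} smooth axisymmetric datum made of a swirl-free velocity and a nonzero compactly supported toroidal magnetic field, we prove that the Ohmic dissipation on a fixed time interval stays bounded away from zero. The $L^2$ norm of $B/r$, an ideal invariant, decays like $t^{-1/4}$ uniformly in $\nu$. Both statements are false without the Hall term. If the Hall number is large, then nearly all the magnetic energy turns into heat, and antiparallel flux rings annihilate, in a time that depends neither on the resistivity nor on the viscosity. If a poloidal field of size $\nu^N$ is added, then the magnetic helicity decays at a rate independent of $\nu$.

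The proofs rest on a virial inequality for the Burgers equation with a divergence free drift, in which the drift is controlled through its energy only.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the limit of small resistivity in the incompressible Hall-magnetohydrodynamics system (Hall-MHD) in $\R^3$:
\begin{align}
&\partial_tu+u\cdot\nabla u+\nabla P=J\times B+\mu\Delta u,\label{eq:u}\\
&\div u=\div B=0,\\
&\partial_tB=\nabla\times\bigl((u-hJ)\times B\bigr)+\nu\Delta B,\label{eq:B}
\end{align}
with initial data $(u_0,B_0)$. Here $u$ is the ion velocity, $B$ the magnetic field, $J:=\nabla\times B$ the current and $P$ the pressure. The constants $\mu$, $\nu$ and $h$ are the viscosity, the resistivity and the Hall number. Smooth solutions satisfy
\begin{equation}\label{eq:energy}
\|(u,B)(t)\|_{L^2}^2+2\int_0^t\bigl(\mu\|\nabla u\|_{L^2}^2+\nu\|\nabla B\|_{L^2}^2\bigr)d\tau=E_0:=\|(u_0,B_0)\|_{L^2}^2.
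\end{equation}

If $\nu=0$, a smooth magnetic field is carried by the electron velocity $u-hJ$. Its fluxes and its helicity are then conserved, and no Ohmic heat is produced. For small $\nu$, diffusion alone would need a time of order $1/\nu$ to change this picture, which is far too long to account for the observed releases of magnetic energy. A main reason for keeping the Hall term is that simulations and formal computations predict that it makes the rate of such events \emph{independent of $\nu$}, see \cite{Birn,Mal,VCO}.

\medbreak
The mathematical theory has mostly concerned a fixed resistivity. The system was derived in \cite{ADFL}, and Chae, Degond and Liu \cite{CDL} constructed global weak solutions and local smooth ones. Danchin and Tan \cite{DT} proved global well-posedness for small $u_0$, $B_0$ and $J_0$ in critical Besov spaces, under a smallness condition that depends on $\mu/\nu$. Dumas and Sueur \cite{DS} gave Onsager-type conditions that exclude anomalous dissipation for weak solutions. Changes of topology for the classical MHD system ($h=0$) were exhibited in \cite{CCL}. Ciampa and Luc\`a \cite{CL} used enhanced dissipation to make them occur before the resistive time, and observed that the Hall term vanishes on their basic solutions. Reconnection by electron inertia is treated in \cite{CH}. For the Navier-Stokes equations, anomalous dissipation was obtained in \cite{BDL,CP} with the help of an external force.

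\smallbreak
We shall prove that the Hall term does produce dissipation and loss of flux at a rate independent of $\nu$, from fixed smooth data and with no force. We work in cylindrical coordinates $(r,\theta,z)$, with axisymmetric fields of the form
\begin{equation}\label{eq:tor}
u=u^re_r+u^ze_z,\qquad B=r\Pi\,e_\theta.
\end{equation}
This form is preserved by the evolution, and \eqref{eq:B} becomes
\begin{equation}\label{eq:Pi}
\partial_t\Pi+u\cdot\nabla\Pi-h\,\partial_z(\Pi^2)=\nu\cL\Pi,\qquad\cL:=\Delta+\frac2r\partial_r.
\end{equation}

The Burgers term in \eqref{eq:Pi} is well known. Physicists have long used it, with the ions at rest, to explain thin current sheets and rapid dissipation \cite{KCY,VCO}; see \cite{DRG} for moving ions. Chae and Weng \cite{CW} deduced from it that some suitably large solutions blow up if $\nu=0$. See also \cite{JKL,Li,Zhu} for the local theory in that case, and \cite{YZ} for lower bounds on the lifespan. These theorems describe the solution before its first singularity, and do not address the limit $\nu\to0$ beyond it.

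The difficulty for general data comes from the ions. Their velocity is driven by the field, may be much larger than the Burgers speed $2h\Pi$, and mixes the vertical lines on which shocks would form. One-dimensional tools such as the Oleinik inequality are thus unavailable.

\medbreak\noindent{\bf Notation.} The letter $C$ stands for positive constants whose dependence is specified in each statement. Integrals with no domain are over $\R^3$ with respect to $dx$. We write $H^\infty:=\bigcap_kH^k$ and $f_+:=\max(f,0)$, and we denote the Leray projector by $\cP$. A solution is called smooth if it is continuous in time with values in every $H^k$.

\section{Main results}

We call $(u_0,B_0)$ a \emph{toroidal datum} if it has the form \eqref{eq:tor}, with $u_0\in H^\infty$ divergence free and $\Pi_0\in\cC_c^\infty(\R^3)$. If $\mu,\nu>0$ and $h\geq0$, such a datum generates a unique global smooth solution, which has the form \eqref{eq:tor}. This is due to Fan, Huang and Nakamura \cite{FHN}, after Lei \cite{Lei} for $h=0$. When only $\nu$ varies, we denote that solution by $(u^\nu,B^\nu)$.

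\medbreak
We begin with fixed viscosity. No assumption is made on the size or on the shape of the datum.

\begin{theorem}\label{Th1}
Let $\mu,h>0$ and let $(u_0,B_0)$ be a toroidal datum with $B_0\neq0$. There exist positive constants $C$, $T$, $c$ and $\nu_0$, depending only on $\mu$, $h$ and the datum, such that the following holds.
\begin{enumerate}
\item For all $\nu>0$ and $t\geq0$,
\begin{equation}\label{eq:decay}
\|\Pi^\nu(t)\|_{L^2}\leq C(1+t)^{-1/4}.
\end{equation}
\item For all $\nu\in(0,\nu_0]$,
\begin{equation}\label{eq:anomaly}
2\nu\int_0^T\|\nabla B^\nu\|_{L^2}^2\,dt\geq c.
\end{equation}
\item The system with $\nu=0$ has no smooth solution of the form \eqref{eq:tor} on $[0,T]$ with this datum.
\item Every sequence $\nu_n\to0$ has a subsequence along which $(u^\nu,B^\nu)$ converges in $\cC_{loc}(\R_+;L^2_{loc})$ to a global weak solution of the system with $\nu=0$. On bounded time intervals, $u$ is bounded in $W^{1,\infty}$ and $\Pi$ is bounded in $BV\cap L^\infty$. Moreover,
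$$\|(u,B)(t)\|_{L^2}^2+2\mu\int_0^t\|\nabla u\|_{L^2}^2\,d\tau\leq E_0-c\quad\hbox{for all }t\geq T.$$
\end{enumerate}
\end{theorem}

\begin{remark}
The exponent in \eqref{eq:decay} is that of the $N$-waves of the one-dimensional Burgers equation. Item (3) extends the blow-up result of \cite{CW} to all nonzero toroidal fields, however small.
\end{remark}

\begin{remark}
By \eqref{eq:anomaly} and interpolation, $\sup_{[0,T]}\|(B^\nu,J^\nu)\|_{\dot B^{1/2}_{2,1}}$ is at least of order $\nu^{-1/2}$. So the critical bounds of \cite{DT} cannot hold uniformly in $\nu$, even for arbitrarily small data.
\end{remark}

These phenomena are caused by the Hall term, as the next statement shows.

\begin{proposition}\label{P:h0}
Let $h=0$, $\mu>0$ and $T>0$. For any toroidal datum, we have as $\nu\to0$,
$$\nu\int_0^T\|\nabla B^\nu\|_{L^2}^2\,dt=O(\nu)\quad\hbox{and}\quad\|\Pi^\nu(T)\|_{L^p}\to\|\Pi_0\|_{L^p},\quad p=1,2.$$
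\end{proposition}

When $h$ is large, viscosity is not needed, and the anomaly accounts for almost all the magnetic energy.

\begin{theorem}\label{Th2}
For any toroidal datum there exists $C$, depending only on the datum, such that for all $h\geq1$, $\mu>0$ and $\nu\in(0,1]$, we have at time $t_h:=h^{-1/7}$,
$$\|B(t_h)\|_{L^2}^2+\biggl|\,2\nu\int_0^{t_h}\|\nabla B\|_{L^2}^2\,dt-\|B_0\|_{L^2}^2\biggr|\leq Ch^{-1/7}.$$
\end{theorem}

Hence, if $B_0\neq0$ and $h$ is fixed and large, the dissipation stays bounded from below as $\mu$ and $\nu$ go to zero in any manner.

\medbreak
Next, consider two rings of opposite orientation on either side of the plane $z=0$:
\begin{equation}\label{eq:odd}
u_0^r\hbox{ is even in }z,\qquad u_0^z\hbox{ and }\Pi_0\hbox{ are odd in }z,\qquad z\Pi_0\geq0.
\end{equation}
The flux of the upper ring and the resistive voltage along the neutral plane are
$$\Phi(t):=\int_0^\infty\!\!\int_0^\infty B^\theta(t,r,z)\,dr\,dz,\qquad\cV(t):=\nu\int_0^\infty|J(t,r,0)|\,dr.$$
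The second quantity is the usual measure of the rate at which antiparallel fields merge.

\begin{theorem}\label{Th3}
For any toroidal datum satisfying \eqref{eq:odd} there exists $C$, depending only on the datum, such that for all $h\geq1$, $\mu,\nu>0$ and $t\in(0,1]$,
$$0\leq\Phi(t)\leq C(ht)^{-1/5}\quad\hbox{and}\quad\biggl|\,\Phi(0)-\Phi(t)-\int_0^t\cV\,d\tau\biggr|\leq C\sqrt\nu.$$
\end{theorem}

For large $h$ and small $\nu$, any prescribed fraction of the flux is thus annihilated at the neutral plane in a time of order $1/h$. In contrast, since $4\pi\Phi=\|\Pi\|_{L^1}$, Proposition \ref{P:h0} says that no flux is lost in the limit if $h=0$ and $\mu$ is fixed.

\begin{remark}
If $(u,B)$ is a solution with coefficients $(\mu,\nu,h)$, then $(u,B)(t/\ell,x/\ell)$ is a solution with coefficients $(\ell\mu,\ell\nu,\ell h)$. So Theorems \ref{Th2} and \ref{Th3} apply for any given $h>0$ to data concentrated at a scale $\ell\ll h$.
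\end{remark}

The lines of a toroidal field are unlinked circles. To see a change in the linking of field lines, we add a poloidal component and follow the helicity $\cH:=\int A\cdot B$, where $\nabla\times A=B$.

\begin{theorem}\label{Th4}
There is a universal number $N$ with the following property. Let $\mu,h>0$, let $(u_0,r\Pi_0e_\theta)$ be a toroidal datum, and let $\alpha_0\in\cC_c^\infty(\R^3)$ be axisymmetric with $\int r^2\alpha_0\Pi_0\neq0$. Then there exist $C,\nu_0>0$ such that, if $0<\nu\leq\nu_0$ and $0<\eps\leq\nu^N$, the solution with data $u_0$ and
$$B_0=r\Pi_0e_\theta+\eps\,\nabla\times(r\alpha_0e_\theta)$$
is smooth on $[0,1/\nu]$, has $\cH(0)\neq0$, and satisfies
$$|\cH(t)|\leq C(1+t)^{-1/4}|\cH(0)|\quad\hbox{for all }t\in[0,1/\nu].$$
\end{theorem}

\begin{remark}
A restriction on $\eps$ by a power of $\nu$ is necessary. Indeed $\cH'=-2\nu\int B\cdot J$, so \eqref{eq:energy} gives $|\cH(t)-\cH(0)|\leq E_0\sqrt{2\nu t}$. On bounded time intervals, this is negligible compared with $\cH(0)$ if $\eps\gg\sqrt\nu$. Compare with the proof of Taylor's conjecture in \cite{FL}.
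\end{remark}

\begin{remark}
All our results are axisymmetric, and we claim no stability under general three-dimensional perturbations. We do not prove fast reconnection for a poloidal field of fixed size. Nor do we settle global regularity for general large data and $\nu>0$.
\end{remark}

Let us explain the main idea. Set $f:=-\Pi$, and suppose for simplicity that $f\geq0$ and $u=0$. The moment $I:=\int z_+f$ grows at most at the rate $h\|f\|_{L^2}^2$. On the other hand, the value $k$ travels at speed $2hk$, and an entropy inequality prevents it from lagging behind. This means that essentially $z\geq2htf$ where $f>0$, so that $I\gtrsim2ht\|f\|_{L^2}^2$. The two facts combine into $I'\leq I/(2t)$ up to errors, whence $\|f\|_{L^2}^2\lesssim t^{-1/2}$.

We express both facts by integrals over the whole space, with weights that depend on $z$ and $k$ only. They are therefore insensitive to horizontal mixing, and the ions enter only through $\int|u^z|\,|f|$. The use of weights depending on the level $k$ is borrowed from the kinetic formulation of conservation laws \cite{LPT}.

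\medbreak
Section \ref{s:virial} contains the virial inequality and the decay estimates. In Section \ref{s:ohm}, we prove the first three items of Theorem \ref{Th1}, and Theorems \ref{Th2} and \ref{Th3}. The last item of Theorem \ref{Th1} and Proposition \ref{P:h0} are proved in Section \ref{s:limit}, and Theorem \ref{Th4} in Section \ref{s:hel}. The identities for axisymmetric fields that we need are gathered in the Appendix.

\section{Decay estimates for the Burgers equation with a drift}\label{s:virial}

In this section, $h>0$, $\nu\geq0$, and $u$ is a given axisymmetric divergence free field, bounded with all its space derivatives on compact time intervals. We consider a smooth axisymmetric solution, rapidly decaying in $x$, of
\begin{equation}\label{eq:f}
\partial_tf+u\cdot\nabla f+h\,\partial_z(f^2)=\nu\cL f.
\end{equation}
It is defined on some time interval starting at $0$, and no constant below depends on that interval. We set
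$$m:=\|f_0\|_{L^1}\quad\hbox{and}\quad M:=\|zf_0\|_{L^1}.$$

The function $-f(t,x_1,x_2,-z)$ solves \eqref{eq:f} with the reflected drift. So it is enough to estimate $f_+$.

If $\eta\geq0$ is convex with $\eta(0)=0$, then multiplying \eqref{eq:f} by $\eta'(f)$ and using \eqref{A:axis} shows that $\int\eta(f)$ is nonincreasing. In particular, all the $L^p$ norms of $f$ and $f_+$ are nonincreasing. We also have $\frac d{dt}\|f\|_{L^2}^2\leq-2\nu\|\nabla f\|_{L^2}^2$, so the Nash inequality gives, if $\nu>0$,
\begin{equation}\label{eq:nash}
\|f(t)\|_{L^2}^2\leq Cm^2(\nu t)^{-3/2}.
\end{equation}

For a function $\Theta$ of $(t,x,k)$, we write
$$\langle\Theta\rangle(t):=\int\!\!\int_0^{f_+(t,x)}\Theta(t,x,k)\,dk\,dx.$$

\begin{lemma}\label{L:ent}
Let $\Theta=\Theta(t,z,k)$ be smooth, nonnegative and nondecreasing in $k\geq0$. Assume that $\Theta$ and its derivatives grow at most polynomially. Then
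$$\langle\Theta\rangle(t)\leq\langle\Theta\rangle(0)+\int_0^t\bigl\langle\partial_t\Theta+(2hk+u^z)\partial_z\Theta+\nu\partial_z^2\Theta\bigr\rangle\,d\tau.$$
\end{lemma}

\begin{proof}
We may multiply $\Theta$ by a nondecreasing cut-off function of $k$ that vanishes near $0$, and remove it afterwards by dominated convergence. So we assume that $\Theta$ vanishes for small $k$, and extend it by zero to $k\leq0$. Put
$$G(t,z,f):=\int_0^f\Theta\,dk,\qquad Q(t,z,f):=\int_0^f2hk\,\Theta\,dk.$$
Below, subscripts denote partial derivatives, which are taken before substituting $f=f(t,x)$. The chain rule gives
$$\Theta\bigl(\partial_tf+u\cdot\nabla f+2hf\partial_zf\bigr)=\partial_t(G)+\div(uG)+\partial_z(Q)-\bigl(G_t+u^zG_z+Q_z\bigr).$$
Since $\partial_z(G_z)=G_{zz}+\Theta_z\partial_zf$, we have
$$\int\Theta\,\Delta f=-\int\Theta_k|\nabla f|^2-\int\Theta_z\partial_zf\leq\int G_{zz}.$$
Finally, $\int\Theta\,\frac2r\partial_rf=\int\frac2r\partial_r(G)\leq0$ by \eqref{A:axis}. It remains to multiply \eqref{eq:f} by $\Theta$ and to integrate.
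\end{proof}

\begin{proposition}\label{P:virial}
Let $y(t):=\|f_+(t)\|_{L^2}^2$ and
$$R(t):=M+m\sqrt{\nu t}+\int_0^t\!\!\int|u^z|f_+\,dx\,d\tau.$$
Then, for all $t>0$ and $\lambda\geq1$,
\begin{equation}\label{eq:virial}
\Bigl(2-\frac1\lambda\Bigr)ht\,y(t)\leq h\int_0^ty\,d\tau+(1+\lambda)R(t).
\end{equation}
\end{proposition}

\begin{proof}
Fix $t$ and $\delta>0$. For $\tau\in[0,t]$, let $\varphi(\tau,\cdot)$ be the image of the function $\xi\mapsto\xi_+$ by the one-dimensional heat flow at time $\nu(t-\tau)+\delta$. Then
$$\partial_\tau\varphi+\nu\partial_\xi^2\varphi=0,\qquad0\leq\partial_\xi\varphi\leq1,\qquad\xi_+\leq\varphi\leq|\xi|+\sqrt{\nu t+\delta}.$$
Apply Lemma \ref{L:ent} with $\Theta=\varphi(\tau,z)$, and let $\delta\to0$. As $\langle2hk\rangle=hy$, we obtain
\begin{equation}\label{eq:v1}
\int z_+f_+(t)\leq R(t)+h\int_0^ty\,d\tau.
\end{equation}
Next, take $\Theta=\varphi(\tau,2hk\tau-z)$. This function is nondecreasing in $k$, and satisfies $\partial_\tau\Theta+2hk\partial_z\Theta+\nu\partial_z^2\Theta=0$. Hence
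\begin{equation}\label{eq:v2}
\int\!\!\int_0^{f_+(t)}(2hkt-z)_+\,dk\,dx\leq R(t).
\end{equation}

We claim that for all $a>0$, $g\geq0$ and $z\in\R$,
\begin{equation}\label{eq:point}
z_+g+\lambda\int_0^g(ak-z)_+\,dk\geq\Bigl(1-\frac1{2\lambda}\Bigr)ag^2.
\end{equation}
If $z\geq ag$, the first term suffices. If $z\leq0$, the second term is at least $\lambda ag^2/2$, and $\lambda\geq2-1/\lambda$. If $z=ag-d$ with $0\leq d\leq ag$, the left-hand side equals $ag^2-dg+\lambda d^2/(2a)$, and we minimize in $d$. This proves the claim.

Now use \eqref{eq:point} with $a=2ht$ and $g=f_+(t,x)$, integrate in $x$, and insert \eqref{eq:v1} and \eqref{eq:v2}.
\end{proof}

\begin{proposition}\label{P:decay}
The following estimates hold.
\begin{enumerate}
\item If $\int\|u\|_{L^6}^2\,dt\leq K$, then $\|f(t)\|_{L^2}^2\leq C(1+t)^{-1/2}$, where $C$ depends only on $h$, $K$, $m$, $M$ and $\|f_0\|_{L^2}$.
\item If $\sup_t\|u\|_{L^2}^2\leq E$ and $\nu\leq h$, then
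$$\|f(t)\|_{L^2}^2\leq\bigl(\|f_0\|_{L^2}^2+6M+12m\bigr)(ht)^{-1/6}+72\,Eh^{-2}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y(t):=h\int_0^ty\,d\tau$. Since $y$ is nonincreasing, $y(t)\leq Y(t)/(ht)$.

\smallbreak
(1) The bound is obvious for $t\leq1$. If $t\geq\nu^{-3/2}$, then $\nu t\geq t^{1/3}$ and it follows from \eqref{eq:nash}. So we assume that $1\leq t\leq\nu^{-3/2}$, with no upper restriction if $\nu=0$. Then $\sqrt{\nu t}\leq t^{1/6}$. By H\"older's inequality,
\begin{equation}\label{eq:drift}
\int|u^z|f_+\leq\|u\|_{L^6}\|f_+\|_{L^{6/5}}\leq m^{2/3}\|u\|_{L^6}\,y^{1/6}.
\end{equation}
As $y$ is bounded, $R(t)\leq Ct^{1/2}$. So \eqref{eq:virial} with $\lambda=2$ gives $\frac32tY'\leq Y+Ct^{1/2}$, that is,
$$(t^{-2/3}Y)'\leq Ct^{-7/6}.$$
Therefore $Y\leq Ct^{2/3}$ and $y\leq C(1+t)^{-1/3}$.

Inserting this bound in \eqref{eq:drift} and using the Cauchy-Schwarz inequality in time, we now get $R(t)\leq Ct^{4/9}$. We apply \eqref{eq:virial} again, with $\lambda=t^{1/36}$. Since $(2-\lambda^{-1})^{-1}\leq\frac12(1+\lambda^{-1})$, it gives
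$$Y'\leq\frac{1+t^{-1/36}}{2t}\,Y+Ct^{-19/36}.$$
Hence $Z:=t^{-1/2}Y$ satisfies $Z'\leq Ct^{-37/36}(Z+1)$, and is bounded. This proves that $y\leq Ct^{-1/2}$.

\smallbreak
(2) We have $3\int|u^z|f_+\leq3\sqrt{Ey}\leq\frac h4y+\frac{9E}h$. Regard $Y$ as a function of $s:=ht$, and note that $\nu t\leq s$. Inequality \eqref{eq:virial} with $\lambda=2$ becomes
$$s\frac{dY}{ds}\leq\frac56Y+2M+2m\sqrt s+6Eh^{-2}s.$$
Multiply by $s^{-11/6}$ and integrate from $s=1$, where $Y\leq y(0)$. For $s\geq1$, we find that
$$s^{-5/6}Y\leq y(0)+3M+6m+36Eh^{-2}s^{1/6}.$$
We conclude by using $y\leq Y/s$ and adding the same bound for the negative part of $f$. The case $s\leq1$ is obvious.
\end{proof}

\section{Anomalous dissipation and annihilation of the flux}\label{s:ohm}

For a smooth solution with a toroidal datum, $f:=-\Pi$ solves \eqref{eq:f} and decays rapidly (see the Appendix). So Section \ref{s:virial} applies.

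\medbreak\noindent\textbf{Proof of Theorem \ref{Th1}, items (1) to (3).}
By \eqref{eq:energy} and the Sobolev inequality, $\int\|u\|_{L^6}^2\,dt\leq CE_0/\mu$. Hence Proposition \ref{P:decay} gives \eqref{eq:decay}. It also gives the same bound for a smooth solution with $\nu=0$. Choose $T$ such that the right-hand side of \eqref{eq:decay} at time $T$ is at most $\frac12\|\Pi_0\|_{L^2}$. Since smooth solutions with $\nu=0$ conserve $\|\Pi\|_{L^2}$, item (3) follows.

\smallbreak
The Ohmic dissipation carries a weight $r^2$, see \eqref{A:dir}. To prove \eqref{eq:anomaly}, we thus have to show that the loss of $\|\Pi\|_{L^2}$ does not take place entirely near the axis.

Fix a smooth $\zeta:\R\to[0,1]$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. For $\rho\in(0,1)$, let
$$\chi(r):=1-\zeta\Bigl(\frac{\log r}{\log\rho}\Bigr).$$
Then $\chi=0$ for $r\leq\rho^2$, $\chi=1$ for $r\geq\rho$, and $|\chi'|\leq C/(r|\log\rho|)$. Since $|u^r/r|\leq|\nabla u|$, we have
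$$\int_0^T\!\!\int|\chi'u^r|\,\Pi^2\leq\frac C{|\log\rho|}\,\|\Pi_0\|_{L^4}^2\int_0^T\|\nabla u\|_{L^2}\,dt\leq\frac{C_T}{|\log\rho|},$$
with $C_T$ independent of $\nu$ and $\rho$. So Identity \eqref{A:weight} yields
$$2\nu\int_0^T\!\!\int\chi|\nabla\Pi|^2\geq\int\chi\Pi_0^2-\frac14\|\Pi_0\|_{L^2}^2-\frac{C_T}{|\log\rho|}-C_\rho\,\nu T\|\Pi_0\|_{L^2}^2.$$
Taking first $\rho$ and then $\nu_0$ small, we make the right-hand side larger than $\frac14\|\Pi_0\|_{L^2}^2$ for $\nu\leq\nu_0$. As $\chi\leq\rho^{-4}r^2$, Identity \eqref{A:dir} gives \eqref{eq:anomaly} with $c=\frac14\rho^4\|\Pi_0\|_{L^2}^2$.\hfill$\square$

\medbreak\noindent\textbf{Proof of Theorem \ref{Th2}.}
Here $C$ depends only on the datum. We have
$$\int r|u^r|\Pi^2\leq\|\Pi_0\|_{L^\infty}\|u\|_{L^2}\|B\|_{L^2}\leq C.$$
So \eqref{A:weight} with $\chi=r^2$ gives
\begin{equation}\label{eq:mag}
\biggl|\,\|B(t)\|_{L^2}^2+2\nu\int_0^t\|\nabla B\|_{L^2}^2\,d\tau-\|B_0\|_{L^2}^2\biggr|\leq Ct.
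\end{equation}
Let $\Pi_0$ be supported in $\{r\leq R_0\}$, and take now $\chi=r^2\zeta(r/R_0)$. Then $|\chi'|\leq Cr$ and $|\chi''|\leq C$. As $\nu\leq1$, Identity \eqref{A:weight} gives $\int\chi\Pi^2(t)\leq Ct$. Together with the second item of Proposition \ref{P:decay}, this implies that
$$\|B(t)\|_{L^2}^2\leq4R_0^2\|\Pi(t)\|_{L^2}^2+Ct\leq C\bigl((ht)^{-1/6}+h^{-2}+t\bigr).$$
Take $t=h^{-1/7}$ and combine with \eqref{eq:mag}.\hfill$\square$

\medbreak\noindent\textbf{Proof of Theorem \ref{Th3}.}
The parity conditions in \eqref{eq:odd} persist by uniqueness. Hence $u^z=\Pi=0$ on $\{z=0\}$. By the maximum principle, $\Pi\geq0$ in $\R^3_+:=\{z>0\}$, and thus $\partial_z\Pi\geq0$ on $\{z=0\}$. Multiplying \eqref{eq:Pi} by $z$ and integrating over $\R^3_+$, we get
\begin{equation}\label{eq:zmom}
\frac d{dt}\int_{\R^3_+}z\Pi+h\int_{\R^3_+}\Pi^2+4\pi\nu\int_0^\infty z\,\Pi|_{r=0}\,dz=\int_{\R^3_+}u^z\Pi.
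\end{equation}
The right-hand side is at most $\frac h2\int_{\R^3_+}\Pi^2+\frac{E_0}{2h}$. Integrate in time, and use that $\|\Pi\|_{L^2}$ is nonincreasing. For $t\leq1\leq h$, we obtain
\begin{equation}\label{eq:L2odd}
\|\Pi(t)\|_{L^2}^2\leq C(ht)^{-1}.
\end{equation}

Next, two integrations by parts give
$$\int_{\R^3_+}r\,\cL\Pi=-\int_{\R^3_+}\frac\Pi r-\int_{\{z=0\}}r\,\partial_z\Pi\leq0,$$
so that $\frac d{dt}\int_{\R^3_+}r\Pi\leq\int_{\R^3_+}u^r\Pi$. Add \eqref{eq:zmom} and use $\int|u||\Pi|\leq\sqrt{E_0}\,\|\Pi_0\|_{L^2}$. For $t\leq1$, this yields
\begin{equation}\label{eq:mom}
\int_{\R^3_+}(r+z)\Pi(t)+\nu\int_0^t\!\!\int_0^\infty z\,\Pi|_{r=0}\,dz\,d\tau\leq C.
\end{equation}
Splitting $\R^3_+$ at $|x|=L$, we deduce from \eqref{eq:L2odd} and \eqref{eq:mom} that
$$2\pi\Phi(t)=\int_{\R^3_+}\Pi(t)\leq CL^{3/2}(ht)^{-1/2}+CL^{-1}.$$
The choice $L=(ht)^{1/5}$ gives the first estimate.

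On $\{z=0\}$ we have $|J|=r\partial_z\Pi$. So integrating \eqref{eq:Pi} over $\R^3_+$ gives
$$\Phi'=-\cV-2\nu\int_0^\infty\Pi|_{r=0}\,dz.$$
Split the last integral at $z=\nu^{-1/2}$. Use $\Pi\leq\|\Pi_0\|_{L^\infty}$ below that height and \eqref{eq:mom} above it. The time integral of the last term is then at most $C\sqrt\nu$.\hfill$\square$

\section{The non-resistive limit}\label{s:limit}

We first bound the velocity independently of $\nu$, along the lines of \cite{Lei,FHN}. In view of the next section, we allow general axisymmetric fields and write
$$\bar u:=u^re_r+u^ze_z,\quad u':=u^\theta e_\theta,\quad\bar B:=B^\theta e_\theta=r\Pi e_\theta,\quad B':=B^re_r+B^ze_z.$$

\begin{lemma}\label{L:u}
Let $(u,B)$ be a smooth axisymmetric solution on $[0,T]$, with $\mu>0$, such that $\|\Pi\|_{L^2\cap L^\infty}+\|(u',B')\|_{H^5}\leq K$. Then
$$\|\nabla\bar u\|_{L^2}+\|\bar u\|_{L^\infty}\leq C(1+T)^3\quad\hbox{on }[0,T],$$
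where $C$ depends only on $\mu$, $K$, $E_0$ and $\|u_0\|_{H^2}$.
\end{lemma}

\begin{proof}
Write $\bar\omega:=\nabla\times\bar u=r\Omega e_\theta$. By \eqref{A:div}, the right-hand side of \eqref{A:Omega} is the divergence of a field that is bounded in $L^2$. Testing with $\Omega$ and using \eqref{A:axis}, we get $\|\Omega\|_{L^2}^2\leq C(1+T)$.

The meridian part of \eqref{eq:u} reads
\begin{equation}\label{eq:ubar}
\partial_t\bar u-\mu\Delta\bar u=\cP\bigl(F-\bar u\cdot\nabla\bar u\bigr),\qquad F:=-\Pi B^\theta e_r+B'\cdot\nabla B'-u'\cdot\nabla u',
\end{equation}
and $\|F\|_{L^2}\leq C$. Since $\bar\omega\cdot\nabla\bar u=u^r\Omega e_\theta$, we have
$$\frac12\frac d{dt}\|\bar\omega\|_{L^2}^2+\mu\|\nabla\bar\omega\|_{L^2}^2\leq C\bigl(\|u\|_{L^3}\|\Omega\|_{L^2}+\|F\|_{L^2}\bigr)\|\nabla\bar\omega\|_{L^2}.$$
By \eqref{eq:energy}, $\int_0^T\|u\|_{L^3}^2\,dt\leq C\sqrt T$. Therefore $\|\nabla\bar u\|_{L^2}+\|\bar u\|_{L^6}\leq C(1+T)$.

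Finally, let $U:=\sup_{[0,T]}\|\bar u\|_{L^\infty}$ and $\tau\in(0,1]$. The operator $e^{t\Delta}\cP$ maps $L^2$ to $L^\infty$, and $e^{t\Delta}\cP\div$ maps $L^6$ to $L^\infty$, both with norm at most $Ct^{-3/4}$. Duhamel's formula on $[\max(0,t-\tau),t]$ thus gives
$$U\leq\|u_0\|_{L^\infty}+C\tau^{-3/4}+C\tau^{1/4}\bigl((1+T)U+1\bigr).$$
It suffices to take for $\tau$ a small multiple of $(1+T)^{-4}$.
\end{proof}

We now fix $\mu>0$, $h\geq0$, a toroidal datum and an arbitrary time $T_1$. Constants may depend on them, but not on $\nu\in(0,1]$.

\medbreak\noindent\textbf{First step: Uniform bounds.}
By Lemma \ref{L:u}, $u$ is bounded in $H^1\cap L^\infty$ on $[0,T_1]$. Multiplying \eqref{eq:Pi} by $r$, we get
$$\partial_tB^\theta+(u-2h\Pi e_z)\cdot\nabla B^\theta-\nu\Bigl(\Delta-\frac1{r^2}\Bigr)B^\theta=u^r\Pi.$$
So $B$ is bounded by the maximum principle, and so is the force $F$ in \eqref{eq:ubar}. The kernel of $\nabla e^{t\Delta}\cP$ has $L^1$ norm at most $Ct^{-1/2}$. Hence
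$$\|\nabla u(t)\|_{L^\infty}\leq C+C\int_0^t(t-\tau)^{-1/2}\bigl(1+\|\nabla u\|_{L^\infty}\bigr)d\tau,$$
and $\|\nabla u\|_{L^\infty}\leq C$ by the singular Gronwall lemma.

The functions $g=\partial_z\Pi$ and $g=\partial_r\Pi$ satisfy
\begin{equation}\label{eq:g}
\partial_tg+u\cdot\nabla g-2h\,\partial_z(\Pi g)-\nu\Bigl(\cL-\frac\kappa{r^2}\Bigr)g=O\bigl(|\nabla u|\,|\nabla\Pi|\bigr),
\end{equation}
with $\kappa=0$ and $\kappa=3$, respectively. Multiply by a regularized sign of $g$ and use \eqref{A:axis} and the Gronwall lemma. We find that $\|\nabla\Pi\|_{L^1}\leq C$.

\medbreak\noindent\textbf{Second step: Passing to the limit.}
The field $u^\nu$ is bounded in $W^{1,\infty}$, and $B^\nu$ is bounded in $W^{1,1}_{loc}\cap L^\infty$. As the Hall term equals $-h\nabla\times\div(B\otimes B)$, the time derivatives of both fields are bounded in $H^{-2}$. By the Aubin-Lions lemma and a diagonal extraction, a subsequence converges in $\cC_{loc}(\R_+;L^2_{loc})$.

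All the nonlinear terms are derivatives of quadratic expressions. So the limit is a weak solution with $\nu=0$, and it inherits the bounds of the first step. If $h>0$ and $B_0\neq0$, the energy inequality of Theorem \ref{Th1} follows from \eqref{eq:energy}, \eqref{eq:anomaly} and lower semicontinuity. The proof of Theorem \ref{Th1} is complete.\hfill$\square$

\medbreak\noindent\textbf{Third step: The case $h=0$.}
Multiply \eqref{eq:g} by $r^2g$. Since $\int r^2g\,\cL g\leq0$ and $|u^r/r|\leq C$, we get
$$\frac d{dt}\int r^2|\nabla\Pi|^2\leq C\int r^2|\nabla\Pi|^2.$$
By \eqref{A:dir}, $\|\nabla B^\nu\|_{L^2}$ is bounded, which is the first claim of Proposition \ref{P:h0}.

As $\Pi^\nu$ is bounded, it converges in $\cC_{loc}(\R_+;L^2_{loc})$ along the above subsequence. The limit solves $\partial_t\Pi+u\cdot\nabla\Pi=0$ off the axis. It is bounded and the axis has codimension two, so the equation holds everywhere. Since $u$ is Lipschitz and divergence free, the $L^p$ norms of the limit are conserved. Therefore
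$$\|\Pi_0\|_{L^p}\leq\liminf\|\Pi^\nu(T)\|_{L^p}\leq\limsup\|\Pi^\nu(T)\|_{L^p}\leq\|\Pi_0\|_{L^p}.$$
As we may start from any sequence $\nu_n\to0$, Proposition \ref{P:h0} is proved.\hfill$\square$

\section{Weak poloidal fields and decay of the helicity}\label{s:hel}

This section contains the proof of Theorem \ref{Th4}. By \cite{CDL}, there is a unique maximal smooth solution on some interval $[0,T^*)$, and it may be continued as long as its $H^3$ norm stays bounded. It is axisymmetric by uniqueness.

We assume that $\nu\leq\min(\mu,1)$ and $\eps\leq\nu^2$. Let $T$ be the supremum of the times $t<\min(T^*,1/\nu)$ such that
\begin{equation}\label{eq:boot}
\|(u',B')\|_{H^5}\leq\nu\quad\hbox{on }[0,t].
\end{equation}
It is positive if $\nu$ is small. Constants do not depend on $\nu$, $\eps$ and $T$. We say that a quantity is \emph{moderate} if it is bounded on $[0,T)$ by $C\nu^{-K}$ for some universal exponent $K$.

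\medbreak\noindent\textbf{First step: Decay of $\Pi$.}
The function $\Pi$ solves \eqref{A:Pi}, that is, Equation \eqref{eq:Pi} with the additional source
$$S:=B'\cdot\nabla\Bigl(\frac{u^\theta-hJ^\theta}r\Bigr).$$
By \eqref{eq:boot} and \eqref{A:div}, we have $\|S\|_{L^1\cap L^\infty}+\|rS\|_{L^\infty}\leq C\nu^2$. Since $T\leq1/\nu$, it follows that $\|\Pi\|_{L^1\cap L^\infty}\leq C$.

Let $\widetilde\Pi$ be the solution of \eqref{eq:Pi} with the same drift $u$ and the same datum $\Pi_0$. Seen in $\R^5$ (see the Appendix), this is a viscous Burgers equation with a maximum principle. So $\widetilde\Pi$ is smooth and rapidly decaying on $[0,T)$, and Proposition \ref{P:decay} applies to $-\widetilde\Pi$. The difference $d:=\Pi-\widetilde\Pi$ satisfies
$$\partial_td+u\cdot\nabla d-h\,\partial_z\bigl((\Pi+\widetilde\Pi)d\bigr)-\nu\cL d=S.$$
Multiplying by a regularized sign of $d$ gives $\|d\|_{L^1}\leq C\nu$. As $d$ is bounded, $\|d\|_{L^2}\leq C\nu^{1/2}$. Because $t\leq1/\nu$, we conclude that
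\begin{equation}\label{eq:decay2}
\|\Pi(t)\|_{L^2}\leq C(1+t)^{-1/4}\quad\hbox{on }[0,T).
\end{equation}

\medbreak\noindent\textbf{Second step: The Sobolev norms are moderate.}
By Lemma \ref{L:u}, $\|u\|_{L^\infty}$ is moderate. Multiplying \eqref{A:Pi} by $re_\theta$, we get
$$\partial_t\bar B-\nu\Delta\bar B=-\bar u\cdot\nabla\bar B+2h\Pi\,\partial_z\bar B+(u^r\Pi+rS)e_\theta.$$
The right-hand side is bounded by $K_0(1+|\nabla\bar B|)$, where $K_0\geq1$ is moderate. For $T'<T$, let $W:=\sup_{[0,T']}\|\nabla\bar B\|_{L^\infty}$. Duhamel's formula on $[\max(0,t-\tau),t]$ and \eqref{eq:energy} give
$$W\leq C+C(\nu\tau)^{-5/4}+CK_0(\tau/\nu)^{1/2}(1+W).$$
Taking for $\tau$ a small multiple of $\nu K_0^{-2}$, we see that $W$ is moderate. Together with \eqref{eq:energy} and \eqref{eq:boot}, this shows that
$$\Lambda:=\|u\|_{L^\infty}+\|B\|_{L^\infty}+\|\nabla B\|_{L^\infty}$$
is moderate.

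Let $X_k:=\|\nabla^k(u,B)\|_{L^2}$ and perform the energy estimate of order $k=10$. The terms other than the Hall term are divergences of products, and contribute at most $C\Lambda X_kX_{k+1}$. So does the Hall term. Indeed, for $|\beta|=k$ we have $(\partial^\beta J\times B)\cdot\partial^\beta J=0$, and the Moser commutator estimate gives
$$\|\partial^\beta(J\times B)-\partial^\beta J\times B\|_{L^2}\leq C\|\nabla B\|_{L^\infty}X_k.$$
Consequently,
$$\frac d{dt}X_k^2+\nu X_{k+1}^2\leq C\nu^{-1}\Lambda^2X_k^2\leq C\nu^{-1}\Lambda^2E_0^{\frac1{k+1}}X_{k+1}^{\frac{2k}{k+1}}.$$
By Young's inequality, $\frac d{dt}X_k^2$ has a moderate upper bound. As $T\leq1/\nu$, the norm $\|(u,B)\|_{H^{10}}$ is moderate. In particular, $T<T^*$.

\medbreak\noindent\textbf{Third step: The poloidal field and the swirl stay small.}
Write $B'=\nabla\times(r^{-1}\psi\,e_\theta)$, so that $\psi(0)=\eps r^2\alpha_0$, and set $\Gamma:=ru^\theta$. Both functions vanish on the axis. Testing \eqref{A:psi} with $\psi$, we get
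\begin{equation}\label{eq:psi}
\|\psi(t)\|_{L^2}^2+2\nu\int_0^t\|\nabla\psi\|_{L^2}^2\,d\tau=\eps^2\|r^2\alpha_0\|_{L^2}^2.
\end{equation}
Since $|B'|=|\nabla\psi|/r$ and $|\nabla(rB^\theta)|=r|\nabla\times\bar B|$, testing \eqref{A:Gamma} with $\Gamma$ gives
$$\|\Gamma(t)\|_{L^2}\leq C\int_0^t\|\nabla\psi\|_{L^2}\|\nabla\bar B\|_{L^\infty}\,d\tau.$$
Hence $\eps^{-1}\|(\psi,\Gamma)\|_{L^2}$ is moderate. Now
$$\|B'\|_{L^2}^2=\int\psi\,\frac{J^\theta}r\quad\hbox{and}\quad\|u'\|_{L^2}^2=\int\Gamma\,\frac{u^\theta}r.$$
By \eqref{A:div} and \eqref{eq:boot}, $\eps^{-1/2}\|(u',B')\|_{L^2}$ is therefore moderate. Interpolating with the $H^{10}$ bound, we obtain
$$\|(u',B')\|_{H^5}\leq C\eps^{1/4}\nu^{-K}$$
for some universal $K\geq0$. If $N:=4K+8$, $\eps\leq\nu^N$ and $\nu$ is small, the right-hand side is at most $\nu/2$. By continuity, $T=1/\nu$.

\medbreak\noindent\textbf{Fourth step: Conclusion.}
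By \eqref{A:hel}, $\cH(0)=2\eps\int r^2\alpha_0\Pi_0\neq0$. Using \eqref{eq:decay2} and \eqref{eq:psi}, we get
$$|\cH(t)|\leq2\|\psi(t)\|_{L^2}\|\Pi(t)\|_{L^2}\leq C\eps(1+t)^{-1/4}.$$
This proves Theorem \ref{Th4}.\hfill$\square$

\appendix
\section{Axisymmetric fields}

The splittings $u=\bar u+u'$ and $B=\bar B+B'$ are the decompositions into even and odd parts under a reflection in a plane containing the axis. They are thus orthogonal in every $H^k$.

If $w=rg\,e_\theta$ is smooth and axisymmetric, then $x_1g=w_2$. Hence $g(x)=\int_0^1(\partial_1w_2)(sx_1,x_2,x_3)\,ds$, and Minkowski's inequality gives
\begin{equation}\label{A:div}
\|g\|_{H^k}\leq C\|w\|_{H^{k+1}}.
\end{equation}
For a decaying axisymmetric function $g$, we have
\begin{equation}\label{A:axis}
\int\frac2r\,\partial_rg\,dx=-4\pi\int_\R g|_{r=0}\,dz.
\end{equation}
If $B=r\Pi e_\theta$, then $|\nabla B|^2=r^2|\nabla\Pi|^2+r^{-1}\partial_r(r^2\Pi^2)$, so that
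\begin{equation}\label{A:dir}
\|\nabla B\|_{L^2}^2=\int r^2|\nabla\Pi|^2.
\end{equation}
Let $\chi(r)$ be a smooth weight that is $O(r^2)$ at $0$ and has bounded second derivative. Multiplying \eqref{eq:Pi} by $2\chi\Pi$, and noting that the Hall term integrates to zero, we get
\begin{equation}\label{A:weight}
\frac d{dt}\int\chi\Pi^2+2\nu\int\chi|\nabla\Pi|^2=\int\chi'u^r\Pi^2+\nu\int\Bigl(\chi''-\frac{\chi'}r\Bigr)\Pi^2.
\end{equation}

Consider now a general axisymmetric solution, with $\Pi$, $\psi$, $\Gamma$ and $\Omega$ as in Sections \ref{s:limit} and \ref{s:hel}. We have $J^r=-r\partial_z\Pi$ and $J^z=2\Pi+r\partial_r\Pi$, whence $J\cdot\nabla\Pi=\partial_z(\Pi^2)$. With $\cL^*:=\Delta-\frac2r\partial_r$, System \eqref{eq:u}--\eqref{eq:B} gives
\begin{align}
&\partial_t\Pi+u\cdot\nabla\Pi-h\,\partial_z(\Pi^2)-\nu\cL\Pi=B'\cdot\nabla\bigl((u^\theta-hJ^\theta)/r\bigr),\label{A:Pi}\\
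&\partial_t\psi+(u-hJ)\cdot\nabla\psi-\nu\cL^*\psi=0,\label{A:psi}\\
&\partial_t\Gamma+u\cdot\nabla\Gamma-\mu\cL^*\Gamma=B'\cdot\nabla(rB^\theta),\label{A:Gamma}\\
&\partial_t\Omega+u\cdot\nabla\Omega-\mu\cL\Omega=\partial_z\bigl((u^\theta/r)^2-\Pi^2\bigr)+B'\cdot\nabla(J^\theta/r).\label{A:Omega}
\end{align}
The toroidal and poloidal parts of $A$ contribute equally to the helicity, as one sees by integrating by parts. Therefore
\begin{equation}\label{A:hel}
\cH=2\int\psi\,\Pi.
\end{equation}

It remains to justify the decay at infinity used in our integrations by parts. The operator $\cL$ is the Laplacian of $\R^4\times\R$ acting on functions that are radial in the first variable. Seen in $\R^5$, the functions $\psi/r^2$, $u^\theta/r$ and $\Pi$ of a smooth solution with $\nu>0$ solve linear parabolic equations with smooth bounded coefficients. Their data are compactly supported. The first equation has no source, and the sources of the other two contain the factor $B'$. Weighted energy estimates then show, in this order, that the three functions and their derivatives decay faster than any power of $|x|$, locally uniformly in time. If $\nu=0$ and the solution has the form \eqref{eq:tor}, then $\Pi$ is transported by a bounded field and keeps a compact support.

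\end{document}
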